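\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{condition}{Hypothesis}
\renewcommand{\thecondition}{\Alph{condition}}
\allowdisplaybreaks

\begin{document}
\title{The Eyring--Kramers law for SDEs driven by small, accelerated L\'evy noise with light jumps}
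\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the mean exit time from a neighborhood of a stable state for a nonlinear system in $\RR^d$ perturbed by multiplicative, $\e$-small and $(1/\e)$-accelerated L\'evy noise. The prefactor is an explicit boundary integral containing a Wiener--Hopf constant. We also obtain the joint asymptotic law of the exit time, the exit location and the overshoot. This sharpens the logarithmic asymptotics of de Oliveira Gomes and H\"ogele. The coefficients are of class $C^4$. The L\'evy measure has all exponential moments and may be infinite, singular or atomic. We assume neither reversibility, nor smoothness of the quasi-potential, nor uniqueness or non-degeneracy of the optimal exit point.
\end{abstract}

\noindent\textbf{Keywords:} Eyring--Kramers law; accelerated small noise L\'evy diffusions; first exit time; overshoot; quasi-potential; Pickands constant.

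\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 60H10; 60F10; 60J76; 60G51.

\section{Introduction and main results}
\subsection{Introduction}

This article gives the exact asymptotics in the Kramers problem for the stochastic differential equation
\begin{equation}\label{sde}
X_t=x+\int_0^t b(X_s)\,ds+\e\int_0^t\!\int_{\RR^d\setminus\{0\}}G(X_{s-},z)\,\tilde N^{1/\e}(ds,dz),\qquad t\ge0,
\end{equation}
on a bounded domain $D$ which the flow of $b$ attracts to $0$. Here $\tilde N^{1/\e}$ is a compensated Poisson random measure with intensity $ds\otimes\e^{-1}\nu$. For the exit time $\sigma=\sigma^\e:=\inf\{t\ge0\mid X_t\notin D\}$ we prove
\begin{equation}\label{intro}
\frac1{\EE_x[\sigma]}=\frac{1+o(1)}{\sqrt{(2\pi\e)^d\det\Sigma}}\int_\Gamma\kappa(y)\,a(y)\,e^{-V(y)/\e}\,dS(y),\qquad \e\to0 .
\end{equation}
In this formula $V$ is the quasi-potential, $\Gamma$ is a neighborhood of its minimizers on $\partial D$, $\Sigma$ solves a Lyapunov equation, $a$ solves a transport equation, and $\kappa$ is an explicit one-dimensional integral.

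The logarithmic theory of the exit problem is due to Freidlin and Wentzell \cite{FW}. For Gaussian noise much more is known. Formulas of the type \eqref{intro} were derived formally in \cite{MS,BR}. Day proved that the exit time is asymptotically exponential \cite{Day83} and related the exit measure to the equilibrium density \cite{Day84}. For rigorous prefactors see \cite{BEGK} in the reversible case, and \cite{LMN} and the references there for non-reversible diffusions with a Gibbs invariant measure. L\'evy noise which is small but not accelerated leads to different time scales \cite{IPW}.

For \eqref{sde}, de Oliveira Gomes and H\"ogele \cite{GH} used the weak convergence approach of \cite{BDM} to show that $\e\ln\EE_x[\sigma]\to\bar V:=\inf_{D^c}V$ and that the exit takes place near the minimizers of $V$. Their L\'evy measure has Gaussian tails. In addition, either it is finite with a positive density, or controllability is assumed. A two-scale version is given in \cite{CG}. Prefactors for jump processes have been computed by formal methods, see \cite{KMST} for exit times and the recent work \cite{PS} for L\'evy-driven systems on a finite time horizon. Apart from solvable one-dimensional models, we know of no rigorous prefactor for the exit time of \eqref{sde}.

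There are three obstacles. First, $V$ is in general only locally Lipschitz, while $a$ involves its second derivatives. We show that $V$ is automatically smooth near every optimal exit path. For diffusions, smoothness on a dense open set goes back to \cite{DD}. Our argument adapts a principle from optimal control: a value function is smooth near a point where a $C^2$ function touches it from below \cite{CF,CFS}.

Second, the invariant law is unknown, and the transition probabilities need not have densities. We show that the WKB density $ae^{-V/\e}$ is almost invariant, in the multiplicative sense, for times of order $\e^{-1/2}$. A synchronous coupling transfers this to deterministic initial points and yields a local limit theorem at scale $\e$.

Third, the process jumps across a boundary layer of width $\e$. We treat this layer by a block decomposition in the spirit of Pickands \cite{Pi}. The number $\kappa$ arises as a multiple of a generalized Pickands constant in the sense of \cite{DEH}. Its evaluation by Spitzer's identity and Fourier inversion follows the classical treatment of overshoot constants for random walks \cite{Si}.

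After the setting and the results, Section 2 establishes the regularity of $V$ and the local limit theorem. Section 3 solves the exit problem. The technical estimates are proved in the appendix.

\subsection{The setting}

\paragraph{The deterministic dynamics.}
\begin{condition}
$b\in C^4(\RR^d,\RR^d)$, $b(0)=0$, and all eigenvalues of $B:=Db(0)$ have negative real part.
\end{condition}

\paragraph{The underlying noise.}
\begin{condition}
The measure $\nu$ on $\RR^d\setminus\{0\}$ satisfies $\int|z|^2e^{\beta|z|}\nu(dz)<\infty$ for all $\beta>0$.
\end{condition}

\paragraph{The multiplicative coefficient.}
\begin{condition}
The map $G:\RR^d\times\RR^d\to\RR^d$ is measurable and satisfies the following.
\begin{itemize}
\item[\textbf{C.1:}] $G(\cdot,z)\in C^4$, and $|\partial_x^\alpha G(x,z)|\le C|z|$ for $0\le|\alpha|\le4$, locally uniformly in $x$.
\item[\textbf{C.2:}] For every $x$ and every unit vector $e$, either $\nu(\{z\mid e\cdot G(x,z)>0\})>0$ or $\int|e\cdot G(x,z)|\,\nu(dz)=\infty$.
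\end{itemize}
\end{condition}

\paragraph{The domain.}
\begin{condition}
$D\ni0$ is a bounded domain with $C^2$ boundary and outer unit normal $n$. We have $b\cdot n<0$ on $\partial D$, and every solution of $\dot x=b(x)$ starting in $\bar D$ tends to $0$.
\end{condition}

Equation \eqref{sde} has a unique strong solution up to and including the time $\sigma$, and this solution depends only on the coefficients on $\bar D$. We write $\rho$ for the signed distance to $\partial D$, negative in $D$. We write $dS$ for the surface measure, which is the counting measure if $d=1$.

\subsection{Statement of the main results}
Hypotheses A--D are in force throughout.

\subsubsection{Regularity of the quasi-potential}
Define
\[
H(x,p):=b(x)\cdot p+\int\big(e^{p\cdot G(x,z)}-1-p\cdot G(x,z)\big)\nu(dz).
\]
Then $H\in C^4$ and $H_{pp}$ is positive definite. By C.2 we have $H(x,re)/r\uparrow\infty$ as $r\to\infty$, and by Dini's theorem this holds locally uniformly in $(x,e)$. Hence $L(x,v):=\sup_p\,(p\cdot v-H(x,p))$ is finite and nonnegative, and $L(x,b(x))=0$. Put
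\[
V(x,y):=\inf\Big\{\int_0^tL(\gamma_s,\dot\gamma_s)\,ds\ \Big|\ t>0,\ \gamma_0=x,\ \gamma_t=y\Big\},\qquad V(x,F):=\inf_{y\in F}V(x,y),
\]
\[
V(y):=V(0,y),\qquad\bar V:=V(0,D^c),\qquad Z:=\{y\in D^c\mid V(y)=\bar V\}.
\]
This is the quasi-potential of \cite{GH}. Indeed, $L(x,v)$ is the minimum of $\int(g\ln g-g+1)\,d\nu$ under the constraint $v=b+\int(g-1)G\,d\nu$, attained at $g=e^{p\cdot G}$ with $p=L_v(x,v)$.

For $y\in\partial D$ the function $\psi_y(\theta):=H(y,\theta n(y))$ is entire. On $\RR$ it is strictly convex and superlinear, with $\psi_y(0)=0>\psi_y'(0)$. So it has a unique positive zero $\la(y)$, which is continuous in $y$, and $\psi_y'(\la(y))>0$. Finally, let $A:=H_{pp}(0,0)$ and let $\Sigma$ be the positive definite solution of $B\Sigma+\Sigma B^\top+A=0$.

\begin{theorem}\label{thm:V}
We have $0<\bar V<\infty$, and $Z$ is a nonempty compact subset of $\partial D$. There is an open set $U\supset Z\cup\{0\}$ with the following properties.
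\begin{enumerate}
\item $V\in C^4(U)$ and $H(x,\nabla V)=0$ on $U$. Moreover $D^2V(0)=\Sigma^{-1}$, and $\nabla V=\la n$ on $Z$.
\item Let $v(x):=H_p(x,\nabla V(x))$. For $y\in U$ the solution of $\dot\gamma^y=v(\gamma^y)$, $\gamma_0^y=y$, stays in $U$ for $t\le0$ and tends to $0$ as $t\to-\infty$.
\item The formulas
\[
a(y):=\exp\Big(-\int_{-\infty}^0q(\gamma^y_t)\,dt\Big),\qquad q:=\tfrac12\tr\big(H_{pp}(\cdot,\nabla V)D^2V\big)+\sum_{i=1}^dH_{x_ip_i}(\cdot,\nabla V),
\]
define a positive function $a\in C^2(U)$ with $a(0)=1$ and $v\cdot\nabla\ln a+q=0$.
\end{enumerate}
\end{theorem}

\subsubsection{The sharp asymptotics of the first exit}
For $y\in\partial D$ set
\begin{equation}\label{kappa}
\kappa(y):=\frac1{\la(y)}\exp\bigg(\frac1\pi\int_\RR\ln\Big|\psi_y\Big(\la(y)\frac{1+iu}2\Big)\Big|\,\frac{du}{1+u^2}\bigg).
\end{equation}
Let $c_\e:=((2\pi\e)^d\det\Sigma)^{-1/2}$, and let $\Gamma\subset U$ be a compact neighborhood of $Z$ in $\partial D$. Define a number $\mu_\e$ and a probability measure $\Pi_\e$ on $\Gamma$ by
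\[
\mu_\e\,\Pi_\e(dy):=c_\e\,\kappa(y)\,a(y)\,e^{-V(y)/\e}\,dS(y).
\]
The overshoot is described by the real L\'evy process
\[
\xi^y_t:=t\,n(y)\cdot b(y)+\int_0^t\!\int n(y)\cdot G(y,z)\,\tilde N^1(ds,dz),\qquad\bar\xi^y_t:=\sup_{s\le t}\xi^y_s,
\]
whose Laplace exponent is $\psi_y$. Lemma \ref{lem:levy} shows that $\kappa$ is positive and continuous, and that
\[
\omega_\beta(y):=\frac{\la(y)}{(\la(y)+\beta)\,\EE[e^{-\beta\bar\xi^y_\infty}]},\qquad\beta\ge0,
\]
is the Laplace transform of a probability law $O_y$ on $[0,\infty)$. We call a family $f_\e:\RR^d\to[0,1]$ \emph{admissible} if $\e\Lip(f_\e)\to0$. The following is our main result.

\begin{theorem}\label{thm:main}
For every $x\in D$ the following holds as $\e\to0$.
\begin{enumerate}
\item $\EE_x[(\mu_\e\sigma)^k]\to k!$ for all $k\in\mathbb N$. In particular \eqref{intro} holds.
\item For all $s\in(0,\infty]$, $\beta\ge0$ and all admissible $(f_\e)$,
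\[
\EE_x\Big[f_\e(X_\sigma)\,e^{-\beta\rho(X_\sigma)/\e};\ \mu_\e\sigma\le s\Big]=(1-e^{-s})\int_\Gamma f_\e\,\omega_\beta\,d\Pi_\e+o(1).
\]
\end{enumerate}
\end{theorem}

For $z\in Z$ and $y\in\Gamma$, Theorem \ref{thm:V} gives $\bar V\le V(y)\le\bar V+C|y-z|^2$. Therefore
\begin{equation}\label{mu}
c\,\e^{-1/2}e^{-\bar V/\e}\le\mu_\e\le C\e^{-d/2}e^{-\bar V/\e}.
\end{equation}
Thus $\Pi_\e$ concentrates on $Z$, and the choice of $\Gamma$ does not matter. Together with Laplace's method and the choice $f_\e=f((\cdot-z)/\sqrt\e)$ for Lipschitz $f$, this gives the following.

\begin{corollary}\label{cor}
Let $x\in D$.
\begin{enumerate}
\item For small $\e$ we have $c\,\e^{d/2}\le e^{-\bar V/\e}\,\EE_x[\sigma]\le C\e^{1/2}$.
\item If $Z$ is finite and the Hessian $h_z$ of $V|_{\partial D}$ is invertible at each $z\in Z$, then
\[
\EE_x[\sigma]=(1+o(1))\,\sqrt{2\pi\e\det\Sigma}\,\bigg(\sum_{z\in Z}\frac{\kappa(z)a(z)}{\sqrt{\det h_z}}\bigg)^{-1}e^{\bar V/\e}.
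\]
\item If in addition $Z=\{z\}$, then $\big(\sigma/\EE_x[\sigma],\,(X_\sigma-z)/\sqrt\e,\,\rho(X_\sigma)/\e\big)$ converges in law to $\mathrm{Exp}(1)\otimes\mathcal N(0,h_z^{-1})\otimes O_z$, where the Gaussian law lives on $T_z\partial D$.
\end{enumerate}
\end{corollary}

\subsection{Examples and remarks}

\begin{rem}
Theorem \ref{thm:main} implies all conclusions of \cite[Theorem 3]{GH}. That theorem assumes a globally strictly monotone drift, a scalar coefficient $G(x,z)=g(x)z$ with $g\neq0$, and a finite $\nu$ with positive density and Gaussian tails. These conditions imply our stability, moment and non-degeneracy conditions, and none of them is needed here. For instance, the Gauss-tempered stable measures of \cite{GH} with a full and bounded set of directions are covered without a controllability hypothesis, and so is $\nu=\sum_i(\delta_{e_i}+\delta_{-e_i})$.

We do ask for more smoothness than \cite{GH}, where $b$ and $\partial D$ are $C^1$ and $G$ is Lipschitz. We make no claim about the prefactor at that regularity.
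\end{rem}

\begin{rem}
\begin{enumerate}
\item Both exponents in Corollary \ref{cor}.1 occur. The lower one is attained by rotation invariant systems in a ball, where $Z=\partial D$.
\item For a quadratic $\psi_y$, formula \eqref{kappa} gives $\kappa=|b\cdot n|$. Then \eqref{intro} takes the form predicted for diffusions in \cite{MS,BR}.
\item Let $d=1$, $G(x,z)=z$, $D=(l,r)$ and $V(r)<V(l)$. The transport equation is solved by $a=(AV'/(2v))^{1/2}$, so
\[
\EE_x[\sigma]=\frac{1+o(1)}{\kappa(r)}\sqrt{\frac{2\pi\e\,\psi_r'(\la(r))}{|b'(0)|\,\la(r)}}\;e^{V(r)/\e}.
\]
\end{enumerate}
\end{rem}

\begin{rem}
In Hypothesis B, ``all $\beta$'' cannot be replaced by ``some $\beta$''. The reason is that macroscopic jumps become competitive, as observed in \cite{BS,PS}. Let $\nu$ charge every open half-space through $0$ and have some, but not all, exponential moments. Take $b(x)=-x$, $D=B_1(0)$ and $G(x,z)=g(x)z$, where $g\ge1$ is smooth, $g=N$ on $B_{1/2}(0)$ and $g=1$ outside $B_{3/4}(0)$. For a small $\theta>0$ independent of $N$ we have $H(x,\theta x/|x|)\le0$ when $3/4\le|x|\le1$. Hence $\bar V\ge\theta/4$.

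On the other hand there are $\beta>0$ and $r_k\to\infty$ with $\nu(|z|>r_k)\ge e^{-\beta r_k}$. Let $\e=2/(Nr_k)$. The first atom with $|z|>r_k$ occurs during $[1,2]$ with probability at least $ce^{-\beta r_k}$. The process without these atoms is independent of them. It lies in $B_{1/2}(0)$ during $[1,2]$ with probability tending to one, uniformly in $x\in D$, and from there such an atom causes an exit. Thus $\EE_x[\sigma]\le Ce^{2\beta/(N\e)}$ along this sequence. For large $N$ even the logarithmic law fails.
\end{rem}

\section{The quasi-potential and a local limit theorem}

\subsection{Reductions and technical estimates}\label{sec:red}

\paragraph{Notation.} The constants $c,C>0$ do not depend on $\e$, which is always small. We set
\[
T_0:=\e^{-1/4},\qquad T:=\e^{-1/2},\qquad F_\delta:=\{\rho\ge-\delta\}.
\]
A quantity is \emph{negligible} if it is $O(e^{-(\bar V+c)/\e})$ for some $c>0$.

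\paragraph{Modification outside of $\bar D$.} The lemmas of this subsection are proved in the appendix.

\begin{lemma}\label{lem:ext}
The field $b$ can be changed outside a neighborhood of $\bar D$ into a $C^3$ field with bounded derivatives of orders $1,2,3$ such that
\begin{equation}\label{mono}
\big(D\Phi(x)b(x)-D\Phi(y)b(y)\big)\cdot\big(\Phi(x)-\Phi(y)\big)\le-c\,|\Phi(x)-\Phi(y)|^2,\qquad x,y\in\RR^d.
\end{equation}
Here $\Phi$ is a $C^4$ diffeomorphism of $\RR^d$ which fixes $0$ and is linear outside a compact set.
\end{lemma}

From now on we use this field. We also replace $G(x,z)$ by $G(\chi_0(x)x,z)$, where $\chi_0\in C_c^\infty$ equals $1$ near $\bar D$. Then C.1 holds uniformly on $\RR^d$. Let $D'\supset\bar D$ be an open set on which nothing was changed. The exit problem is unaffected. Step 5 of Subsection \ref{sec:V} shows that the objects in Theorem \ref{thm:V} are unaffected as well.

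Let $\Psi:=\eta_0(\sqrt{1+|\Phi|^2}-1)$. By \eqref{mono} we have $b\cdot\nabla\Psi\le-c\eta_0\min(|x|^2,1)$, while the integral term of $H(x,\nabla\Psi)$ is at most $C\eta_0^2\min(|x|^2,1)$. We fix $\eta_0>0$ so small that
\begin{equation}\label{Psi}
H(x,\nabla\Psi(x))\le-c\min(|x|^2,1).
\end{equation}

\paragraph{Removal of the very large jumps.} By Hypothesis B there are $r_\e\ge\e^{-1/2}$ with $\e r_\e\to0$ and $\e\ln\nu(|z|>r_\e)\to-\infty$. We delete the atoms of $N^{1/\e}$ with $|z|>r_\e$. With probability tending to one, this changes nothing before time $e^{(\bar V+1)/\e}$, whatever the initial point.

Until the last step of Section 3, $X$ denotes the resulting process on $\RR^d$ and $(P_t)$ its semigroup. Its generator is
\[
\lL f=b_\e\cdot\nabla f+\frac1\e\int_{|z|\le r_\e}\big(f(\cdot+\e G)-f-\e G\cdot\nabla f\big)\,\nu(dz),\qquad b_\e:=b-\int_{|z|>r_\e}G\,\nu(dz).
\]
Note that $\int_{|z|>r_\e}e^{\beta|z|}\nu(dz)=O(\e^k)$ for all $\beta$ and $k$. Hence Taylor's formula gives, for $w\in C^2$ with bounded first and second derivatives,
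\begin{equation}\label{exp}
e^{-w/\e}\lL e^{w/\e}=\e^{-1}H(\cdot,\nabla w)+O(1)\qquad\text{uniformly on }\RR^d.
\end{equation}

\paragraph{Technical estimates.}

\begin{lemma}\label{lem:upper}
Let $E$ be bounded and $\delta,\eta>0$. For small $\e$ and all $x\in E$,
\[
\PP_x(X_t\in F_\delta\text{ for some }t\le2T)\le e^{-(V(x,F_\delta)-\eta)/\e}.
\]
\end{lemma}

\begin{lemma}\label{lem:return}
Let $\theta:=\frac12\min_{\partial D}\la$. Then $\PP_x(\sigma\le2T)\le e^{\theta\rho(x)/\e}+e^{-c/\e}$ for all $x\in\RR^d$.
\end{lemma}

\begin{lemma}\label{lem:couple}
Let $X^x$ and $X^{x'}$ be driven by the same noise. Then $\PP(|X^x_s-X^{x'}_s|\ge\e^2)$ is negligible, uniformly in $s\ge T_0$ and in $x,x'$ from a bounded set.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:V}}\label{sec:V}

The Lagrangian $L$ is autonomous, of class $C^3$ and superlinear locally uniformly in $x$, and $L_{vv}>0$. We use the classical Tonelli theory \cite[Chapter 3]{Fa}. Paths of bounded action in a compact set are equicontinuous, and the action is lower semicontinuous under uniform convergence. A minimizer with fixed end points is $C^2$, and its lift $(\gamma,p)$ with $p=L_v(\gamma,\dot\gamma)$ solves Hamilton's equations. If it also minimizes over the duration, then $H(\gamma,p)=0$.

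By Fenchel's inequality and \eqref{Psi}, every path satisfies
\begin{equation}\label{coer}
\int_s^tL(\gamma,\dot\gamma)\ge\Psi(\gamma_t)-\Psi(\gamma_s)+c\int_s^t\min(|\gamma|^2,1).
\end{equation}
So paths of bounded action from a given point stay in a compact set, and $V\ge\Psi$. The function $V(\cdot,\cdot)$ satisfies the triangle inequality. Testing with segments shows that it is locally Lipschitz. Hence $0<\bar V<\infty$, and $Z$ is nonempty and compact. We have $V+V(\cdot,D^c)\ge\bar V$, and
\[
K:=\{x\in\RR^d\mid V(x)+V(x,D^c)=\bar V\}
\]
is compact, with $0\in K$ and $K\cap D^c=Z$. We construct $U$ so that $K\subset U$.

\paragraph{Step 1. Optimal curves.} Call $\gamma:(-\infty,0]\to\RR^d$ \emph{optimal} if $V(\gamma_0)-V(\gamma_t)=\int_t^0L(\gamma,\dot\gamma)$ for all $t<0$. Every $y$ is the end point of such a curve. Indeed, take minimizers from $0$ to $y$ on $[-k,0]$. Their actions decrease to $V(y)$, because $L(0,0)=0$. Any locally uniform limit point is optimal, by lower semicontinuity and the triangle inequality.

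The lift of an optimal curve is a Hamiltonian orbit in the compact set $\{V\le V(\gamma_0),\,H=0\}$. So $\gamma$ is Lipschitz, and \eqref{coer} gives $\gamma_t\to0$ as $t\to-\infty$. Let $\gG$ be the set of the end points $(\gamma_0,p_0)$ of these lifts. It is closed, invariant under the backward Hamiltonian flow, and bounded over bounded sets.

For $(y,p)\in\gG$ with optimal curve $\gamma$, the $C^2$ function
\[
w^+(y'):=V(\gamma_{-1})+\int_{-1}^0L\big(\gamma_t+(1+t)(y'-y),\,\dot\gamma_t+y'-y\big)\,dt
\]
satisfies $w^+\ge V$, $w^+(y)=V(y)$ and $\nabla w^+(y)=p$. In particular $p=\nabla V(y)$ whenever this gradient exists. Consequently,
\begin{equation}\label{graph}
\text{if $\gG$ is a $C^3$ graph over an open set, then $V\in C^4$ there and $\gG$ is the graph of $\nabla V$.}
\end{equation}

\paragraph{Step 2. The origin.} The linearization of Hamilton's equations at $(0,0)$ is $\dot x=Bx+Ap$, $\dot p=-B^\top p$. It is hyperbolic, with unstable subspace $\{x=\Sigma p\}$. By the unstable manifold theorem, the points whose backward orbits stay in a small neighborhood of $(0,0)$ lie on a $C^3$ graph tangent to this subspace.

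Since $H(0,p)>0$ for $p\ne0$, the sets $\{V\le V(y),\,H=0\}$ shrink to $(0,0)$ as $y\to0$. So \eqref{graph} applies on a ball $B_0\subset D$ around $0$, and $D^2V(0)=\Sigma^{-1}$.

\paragraph{Step 3. Touching from below.} We claim that $Z\subset\partial D$, and that the following holds for $y\in K$, where $M:=\partial D$ if $y\in Z$ and $M:=\RR^d$ otherwise. There is a function $w^-$, of class $C^2$ near $y$, with $w^-\le V$ on $M$ and $w^-(y)=V(y)$, and $(y,\nabla w^-(y))$ is the only point of $\gG$ over $y$.

Let $y\in Z$ and $(y,p)\in\gG$. The set $\{p=0\}$ is invariant and its orbits have zero action. As $V(y)>0$, we get $p\ne0$. The restriction of $w^+$ to $D^c$ is minimal at $y$. Hence $y\in\partial D$ and $p$ is a positive multiple of $n(y)$. Now $H(y,p)=0$ forces $p=\la(y)n(y)$, and we take $w^-:=\bar V+\la(y)\rho$.

Let $y\in K\cap D$. Take paths from $y$ to $D^c$, stopped at their first exit, whose actions tend to $V(y,D^c)$. By equicontinuity their durations exceed some $\tau>0$. A limit point $\zeta$ on $[0,\tau]$ satisfies $V(y,D^c)=\int_0^\tau L(\zeta,\dot\zeta)+V(\zeta_\tau,D^c)$. So it is a minimizer, and hence $C^2$. Put
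\[
w^-(y'):=\bar V-V(\zeta_\tau,D^c)-\int_0^\tau L\big(\zeta_t+(1-\tfrac t\tau)(y'-y),\,\dot\zeta_t-\tfrac1\tau(y'-y)\big)\,dt .
\]
Then $w^-\le\bar V-V(\cdot,D^c)\le V\le w^+$, with equality at $y$. Thus $p=\nabla w^-(y)$ for every $(y,p)\in\gG$.

\paragraph{Step 4. No conjugate points.} Let $y\in K$, and let $(\gamma,p)$ be the lift of its unique optimal curve. By the triangle inequality $\gamma$ runs in $K\subset\bar D$, near which $H$ is $C^4$. Fix $t_0<0$ with $\gamma_{t_0}\in B_0$. For $x$ near $\gamma_{t_0}$, let $(\mathsf Y(x),\mathsf P(x))$ be the position at time $0$ of the orbit which passes through $(x,\nabla V(x))$ at time $t_0$. This map is $C^3$, and $H(\mathsf Y,\mathsf P)\equiv0$.

Suppose that $D\mathsf Y(\gamma_{t_0})$ is singular. Then the linearized equations along $(\gamma,p)$ have a nonzero solution $(J,\Xi)$ with
\[
\Xi_{t_0}=D^2V(\gamma_{t_0})J_{t_0},\qquad J_0=0,\qquad H_p(y,p_0)\cdot\Xi_0=0 .
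\]
On $C^1([t_0,0],\RR^d)$ consider the functional
\[
I(\zeta):=V(\zeta_{t_0})+\int_{t_0}^0L(\zeta,\dot\zeta)-w^-(\zeta_0).
\]
It is $C^2$ near $\gamma$, with $I(\gamma)=0$ and $I'(\gamma)=0$. Moreover $I(\zeta)\ge0$ if $\zeta_0\in M$. So the bilinear form $I''(\gamma)$ is positive semidefinite on $\{\zeta\mid\zeta_0\in T_yM\}$.

Integration by parts gives $I''(\gamma)(J,\zeta)=\Xi_0\cdot\zeta_0$ for all $\zeta$. In particular $I''(\gamma)(J,J)=0$, and the Cauchy--Schwarz inequality yields $\Xi_0\perp T_yM$. If $M=\RR^d$, this means $\Xi_0=0$. If $M=\partial D$, then $\Xi_0$ is a multiple of $n(y)$, and $H_p(y,p_0)\cdot n(y)=\psi_y'(\la(y))>0$ again gives $\Xi_0=0$. Thus $(J,\Xi)\equiv0$, a contradiction.

Hence $\mathsf Y$ is a local diffeomorphism. Let $(y',p')\in\gG$ with $y'$ near $y$. By Step 3 and the closedness of $\gG$, $p'$ is near $p_0$. At time $t_0$ the orbit of $(y',p')$ is therefore at a point of $\gG$ over some $x\in B_0$ near $\gamma_{t_0}$, that is, at $(x,\nabla V(x))$. So $p'=\mathsf P(\mathsf Y^{-1}(y'))$, and \eqref{graph} shows that $V$ is $C^4$ near $y$.

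\paragraph{Step 5. Conclusion.} Since $\{V\le\bar V\}\subset\bar D$, there is $\delta>0$ with $\{V\le\bar V+\delta\}\subset D'$. A path from $0$ with action less than $\bar V+\delta$ cannot reach $\partial D'$, for the original or for the modified coefficients. So the modification does not change $\min(V,\bar V+\delta)$.

Let $U_0$ be the set of points of $\{V<\bar V+\delta\}$ near which $V$ is $C^4$. The matrix $Dv(0)=B+A\Sigma^{-1}=-\Sigma B^\top\Sigma^{-1}$ has its spectrum in the open right half-plane. Let $U$ be the basin of attraction of $0$ for the field $-v$ on $U_0$. It is open. It contains $K$, because optimal curves ending in $K$ stay in $K\subset U_0$ and solve $\dot\gamma=v(\gamma)$.

Finally, $q\in C^2(U)$ and $q(0)=\frac12\tr(A\Sigma^{-1})+\tr B=0$. As $t\to-\infty$, the point $\gamma_t^y$ tends to $0$ exponentially fast, locally uniformly in $y$. By the variational equations, so do its first two derivatives in $y$. Hence $a\in C^2(U)$. Differentiating $\ln a(\gamma_s^y)=-\int_{-\infty}^sq(\gamma^y_t)\,dt$ gives the transport equation. \qed

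\subsection{A local limit theorem in the boundary layer}

Fix $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ near $K$, and a compact neighborhood $E\subset U\setminus K$ of $\supp\nabla\chi$. Put
\[
m:=c_\e\,\chi\,a\,e^{-V/\e}.
\]
By Laplace's method, $\int m\,dx\to1$. Since $V(\cdot,F_{2\delta})\ge V(\cdot,D^c)-C\delta$, we can fix $\delta>0$ such that
\begin{equation}\label{gap}
\min_{x\in E}\big(V(x)+V(x,F_{2\delta})\big)>\bar V.
\end{equation}

\begin{lemma}\label{lem:stat}
Uniformly in $s\le2T$ and in Borel functions $g:\RR^d\to[0,1]$ vanishing outside $F_{2\delta}$,
\[
\int m\,P_sg\,dx=(1+o(1))\int m\,g\,dx+\text{a negligible term}.
\]
\end{lemma}

\begin{proof}
In Subsection \ref{sec:adj} we show that the adjoint of $\lL$ satisfies
\begin{equation}\label{adj}
|\lL^*m|\le C\e\,m+C\e^{-1}c_\e\,e^{-V/\e}\,\ind_E .
\end{equation}
The derivatives of orders $1,2,3$ of $b_\e$ and of $G(\cdot,z)/|z|$ are bounded, and the jumps are bounded. So $X_t$ is twice differentiable in the initial point in every $L^p$, and $P_t$ maps $C_c^\infty$ to $C_b^2$ with $\partial_tP_tg=\lL P_tg$ (see \cite[Chapters 3--4]{Ku}). Hence
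\[
\int m\,P_sg\,dx-\int m\,g\,dx=\int_0^s\!\int(\lL^*m)\,P_tg\,dx\,dt .
\]
Both sides are integrals of $g$ against finite signed measures, so the identity holds for all bounded Borel $g$. For $g$ as in the statement, Lemma \ref{lem:upper} and \eqref{gap} show that the second term of \eqref{adj} makes a negligible contribution. The first contributes at most $C\e\int_0^s\int m\,P_tg\,dx\,dt$. Since $\e T\to0$, Gronwall's lemma finishes the proof.
\end{proof}

We say that Borel functions $\phi_\e:\RR^d\to[0,1]$ have the \emph{profile} $\phi:Z\times\RR\to[0,1]$ if the following holds.
\begin{itemize}
\item[(i)] For every $k>0$ there is $C_k$ with $\phi_\e\le C_ke^{k\rho/\e}$.
\item[(ii)] For every $y\in Z$ and almost every $u$, we have $\phi_\e(x_\e)\to\phi(y,u)$ along all sequences with $\e\to0$, $x_\e\to y$ and $\rho(x_\e)/\e\to-u$.
\end{itemize}
In this case we write $\hat\phi(y):=\kappa(y)^{-1}\int_\RR e^{\la(y)u}\phi(y,u)\,du$.

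\begin{proposition}\label{prop:llt}
Let $(\phi_\e)$ have the profile $\phi$, and let $(f_\e)$ be admissible. Suppose that $\ell\in C(\partial D)$ and $|\hat\phi-\ell|\le\eta$ on $Z$. Then
\[
\limsup_{\e\to0}\ \sup_{x\in\bar D,\ T_0\le s\le2T}\ \bigg|\frac{P_s(f_\e\phi_\e)(x)}{\e\mu_\e}-\int f_\e\,\ell\,d\Pi_\e\bigg|\le\eta .
\]
\end{proposition}

\begin{proof}
By \eqref{mu}, negligible terms are $o(\e\mu_\e)$, and we omit them. By (i) we may replace $f_\e\phi_\e$ by $g:=f_\e\phi_\e\ind_{F_\delta}$. Let $g^+(x)$ and $g^-(x)$ be the supremum and the infimum of $g$ over the open ball $B_{\e^2}(x)$. These functions are semicontinuous and vanish outside $F_{2\delta}$.

Lemma \ref{lem:couple} gives $P_sg^-(x')\le P_sg(x)\le P_sg^+(x')$ for $x\in\bar D$ and $x'\in\supp\chi$. We integrate against $m(x')\,dx'$ and apply Lemma \ref{lem:stat}:
\[
(1-o(1))\int m\,g^-\,dx\le P_sg(x)\le(1+o(1))\int m\,g^+\,dx .
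\]
Only a neighborhood of $Z$ contributes to these integrals. Indeed, outside such a neighborhood we have $V\ge\bar V+c$ on $F_{\delta'}$ if $\delta'$ is small, and outside $F_{\delta'}$ we use (i).

We choose the neighborhood $\{y-tn(y)\mid y\in\Gamma',\,|t|\le\delta''\}$, with $\Gamma'\subset\Gamma$, so small that $\chi=1$ and $c\le n(y)\cdot\nabla V\le C$ on it. Substituting $x=y-\e un(y)$, we obtain $\int m\,g^\pm dx=\e\mu_\e\int_{\Gamma'}I^\pm_\e\,d\Pi_\e$, where
\[
I_\e^\pm(y)=\frac1{\kappa(y)}\int_{|u|\le\delta''/\e}\frac{a(x)}{a(y)}\,e^{(V(y)-V(x))/\e}\,g^\pm(x)\,(1+O(\e u))\,du .
\]
The integrand is at most $Ce^{-c|u|}$. For $u<0$ this follows from $n\cdot\nabla V\ge c$, and for $u>0$ from (i). If $y_\e\to y\in Z$, then (ii), the identity $\nabla V(y)=\la(y)n(y)$ and dominated convergence give $I^\pm_\e(y_\e)-f_\e(y_\e)\hat\phi(y)\to0$. Since $I_\e^\pm$ is bounded and $\Pi_\e$ concentrates on the compact set $Z$, the claim follows.
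\end{proof}

\section{The first exit problem in the small noise limit}

\subsection{The L\'evy process of the boundary layer}

We drop $y$ from the notation and put $\tau_u:=\inf\{t\ge0\mid\xi_t\ge u\}$ for $u\in\RR$. Recall that $\theta=\frac12\min\la$.

\begin{lemma}\label{lem:levy}
The functions $\kappa$ and $\omega_\beta$ are positive and continuous on $\partial D$, and $\beta\mapsto\omega_\beta(y)$ is the Laplace transform of a probability law. There is $C$ such that for all $y\in\partial D$, $R>0$ and $\beta\ge0$,
\begin{gather}
\int_\RR e^{\la u}\,\EE\big[e^{\theta(\xi_R-u)};\tau_u<R\big]\,du\le C,\label{levy1}\\
\bigg|\int_\RR e^{\la u}\,\EE\big[e^{-\beta(\xi_{\tau_u}-u)};\tau_u<R\big]\,du-R\,\kappa\,\omega_\beta\bigg|\le C.\label{levy2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} The process $e^{\la\xi}$ is a martingale, so $\PP(\bar\xi_\infty\ge r)\le e^{-\la r}$. Under the measure $e^{\la\xi_R}\PP$, $\xi$ is a L\'evy process on $[0,R]$ and $e^{-\la\xi}$ is a martingale. By time reversal, $\bar\xi_R-\xi_R$ then has the law of $\sup_{t\le R}(-\xi_t)$, whose tail is again at most $e^{-\la r}$. For $0<\vartheta<\la$ we obtain
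\begin{equation}\label{mom}
\EE\big[e^{\vartheta\bar\xi_\infty}\big]\le\frac\la{\la-\vartheta},\qquad\EE\big[e^{(\la-\vartheta)\bar\xi_R+\vartheta\xi_R}\big]\le\frac\la\vartheta .
\end{equation}
The sets $\{\tau_u<R\}$ and $\{u<\bar\xi_R\}$ agree $du\otimes\PP$-almost everywhere. So the left side of \eqref{levy1} is at most $\la/(\theta(\la-\theta))$.

\textbf{Step 2.} Let $M(R):=\EE[e^{\la\bar\xi_R}]$. Let $Y$ and $Y'$ be the suprema of $e^{\la\xi}$ over $[0,R]$ and over $[R,R+R']$. Then $\EE[Y']=M(R')$. Independence of the increments and \eqref{mom} with $\vartheta=\la/2$ give $\EE[Y\wedge Y']\le\EE[\sqrt{YY'}]\le4$. Hence $M$ is subadditive and $M-4$ is superadditive. By Fekete's lemma there is $k_0\ge0$ with
\begin{equation}\label{fekete}
k_0R\le M(R)\le k_0R+4,\qquad R>0.
\end{equation}

\textbf{Step 3.} We show that $k_0=\la\kappa$. By the Wiener--Hopf factorization \cite[Section 45]{Sa}, the supremum of $\xi$ up to an independent exponential time of rate $\alpha$ is infinitely divisible, with zero drift and L\'evy measure $\int_0^\infty t^{-1}e^{-\alpha t}\,\PP(\xi_t\in dr)\,dt$ on $(0,\infty)$. Therefore
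\[
\alpha\int_0^\infty e^{-\alpha R}M(R)\,dR=\exp\int_0^\infty\frac{e^{-\alpha t}}t\,\EE\big[(e^{\la\xi_t}-1)^+\big]\,dt .
\]
Put $\zeta(u):=-\psi_y(\la(1+iu)/2)$. Then $\Re\zeta(u)\ge-\psi_y(\la/2)\ge c$ and $|\zeta(u)|\le C(1+u^2)$. From $1\wedge e^r=\frac1\pi\int e^{r(1+iu)/2}(1+u^2)^{-1}du$ and $\EE[e^{\la\xi_t}]=1$ we get
\[
\EE\big[(e^{\la\xi_t}-1)^+\big]=1-\EE\big[1\wedge e^{\la\xi_t}\big]=\frac1\pi\int_\RR\frac{1-\Re\,e^{-t\zeta(u)}}{1+u^2}\,du .
\]
The integrand is nonnegative. Exchanging the integrals and using Frullani's formula, we find
\[
\alpha^2\int_0^\infty e^{-\alpha R}M(R)\,dR=\exp\Big(\frac1\pi\int_\RR\frac{\ln|\alpha+\zeta(u)|}{1+u^2}\,du\Big).
\]
Letting $\alpha\to0$ gives $k_0=\la\kappa$. The bounds on $\zeta$ also show that $\kappa$ is positive and continuous.

\textbf{Step 4.} Let $N_\beta(R)$ be the integral in \eqref{levy2}. By the strong Markov property at $\tau_u$,
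\[
N_\beta(R)\,\EE\big[e^{-\beta\bar\xi_\infty}\big]=\EE\int_{-\infty}^{\bar\xi_R}e^{\la u-\beta(\bar\xi_\infty-u)}\,du=\frac{\EE\big[e^{\la\bar\xi_R}e^{-\beta(\bar\xi_\infty-\bar\xi_R)}\big]}{\la+\beta}.
\]
Given the path up to time $R$, the event $\{\bar\xi_\infty>\bar\xi_R\}$ has probability at most $e^{-\la(\bar\xi_R-\xi_R)}$. So the last expectation lies in $[M(R)-1,M(R)]$. The tail bound of Step 1 gives $\omega_\beta\le1$. Now \eqref{fekete} yields \eqref{levy2} with the bound $4/\la$.

Thus $\omega_\beta=\lim_{R\to\infty}N_\beta(R)/N_0(R)$ is a limit of Laplace transforms of probability laws. It tends to $1$ as $\beta\to0$, so it is itself such a transform. Finally, $\xi^y$ depends continuously on $y$ in probability, uniformly on bounded time intervals, and $\PP(\sup_{t\ge R}\xi_t\ge0)\le e^{R\psi_y(\la/2)}\le e^{-cR}$. Hence $\omega_\beta$ is continuous in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

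Fix $\beta\ge0$ and an admissible family $(f_\e)$, and put $\bar f_\e:=\int f_\e\,\omega_\beta\,d\Pi_\e$. For an interval $I=[s,t)$ let $\aA_I$ be the event that $X$ visits $D^c$ during $I$. On this event let $\sigma_I$ be the time of the first such visit, and set
\[
W_I:=f_\e(X_{\sigma_I})\,e^{-\beta\rho(X_{\sigma_I})/\e}\,\ind_{\aA_I}\in[0,1].
\]

\begin{proposition}\label{prop:block}
Uniformly in $x\in\bar D$ and $t\in[1,T]$ we have $\EE_x[W_{[T_0,T_0+t)}]=t\mu_\e(\bar f_\e+o(1))$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Fix $R>0$ and let $h:=\e R$. With $c$ from Lemma \ref{lem:return}, we claim that the families on the left have the profiles on the right:
\begin{align*}
\phi^1_\e(x)&:=\EE_x\big[e^{-\beta\rho(X_\sigma)/\e};\sigma<h\big],&\phi^1(y,u)&=\EE\big[e^{-\beta(\xi^y_{\tau_u}-u)};\tau_u<R\big],\\
\phi^2_\e(x)&:=\EE_x\big[|f_\e(X_\sigma)-f_\e(x)|;\sigma<h\big],&\phi^2(y,u)&=0,\\
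\phi^3_\e(x)&:=\EE_x\big[1\wedge(e^{\theta\rho(X_h)/\e}+e^{-c/\e});\sigma<h\big],&\phi^3(y,u)&=\EE\big[1\wedge e^{\theta(\xi^y_R-u)};\tau_u<R\big].
\end{align*}
For (i), let $x\in D$ and apply \eqref{exp} to the linear functions $w(x')=\pm k\sqrt d\,(x_i'-x_i)$. Since $H(\cdot,\nabla w)$ is bounded on $D$, we get $\EE_x[e^{k|X_{\sigma\wedge h}-x|/\e}]\le C_{k,R}$. As $|X_\sigma-x|\ge|\rho(x)|$, this gives $\PP_x(\sigma<h)\le C_{k,R}\,e^{k\rho(x)/\e}$.

For (ii), let $x_\e\to y$ and $\rho(x_\e)/\e\to-u$. The process $(X_{\e t}-x_\e)/\e$ has the law of the solution of
\[
d\hat X_t=b_\e(x_\e+\e\hat X_t)\,dt+\int_{|z|\le r_\e}G(x_\e+\e\hat X_{t-},z)\,\tilde N^1(dt,dz),\qquad\hat X_0=0.
\]
By the inequalities of Doob and Gronwall, $\hat X$ converges in $L^2$, uniformly on $[0,R]$, to the L\'evy process with coefficients frozen at $y$. Together with admissibility this settles $\phi^2$. It also shows that $\rho(x_\e+\e\hat X_t)/\e+u\to\xi^y_t$ in probability, uniformly on $[0,R]$.

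Fix a path of $\xi$. Exclude the following countably many levels $u$: the values $0$ and $\bar\xi_{R-}$, the values of $\bar\xi$ on its intervals of constancy, and the values $\bar\xi_{t-}$ and $\bar\xi_t$ at the jump times of $\xi$. Any other level in $(0,\bar\xi_{R-})$ is crossed strictly, either at a continuity point of $\xi$ or by a jump with $\bar\xi_{\tau_u-}<u<\xi_{\tau_u}$. Hence, for every level not excluded, $\ind_{\{\tau_u<R\}}$ and $\xi_{\tau_u}\ind_{\{\tau_u<R\}}$ are continuous at this path for the uniform norm. By Fubini's theorem, for almost every $u$ this continuity holds almost surely. This proves (ii).

\textbf{Step 2.} The variable $W_{[T_0,T_0+t)}$ is nondecreasing in $t$. So it suffices to treat $t=Nh\le T+h$ with an integer $N$. Let $s_j:=T_0+jh$ and $I_j:=[s_j,s_{j+1})$ for $0\le j<N$. Consider the blocks $I_j$ during which $D^c$ is visited. Those which are not the first are as many as those which are not the last. Hence
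\[
0\le\sum_jW_{I_j}-W_{[T_0,T_0+t)}\le\sum_j\ind\big(\aA_{I_j}\cap\aA_{[s_{j+1},s_{j+1}+2T)}\big).
\]
The Markov property and Lemma \ref{lem:return} now give
\[
\Big|\EE_x[W_{[T_0,T_0+t)}]-\sum_jP_{s_j}(f_\e\phi^1_\e)(x)\Big|\le\sum_jP_{s_j}(\phi^2_\e+\phi^3_\e)(x).
\]
By Lemma \ref{lem:levy} we have $|\hat\phi^1-R\omega_\beta|\le C$ and $\hat\phi^3\le C$, with $C$ independent of $R$. Moreover $\hat\phi^2=0$. Proposition \ref{prop:llt} yields, for $\e\le\e_0(R)$,
\[
\big|\EE_x[W_{[T_0,T_0+t)}]-t\mu_\e\bar f_\e\big|\le CN\e\mu_\e=Ct\mu_\e/R .
\]
Since $R$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.} Let $p_k:=\PP_x(\sigma\ge kT)$. All errors in this step are uniform in $k\ge1$ and $x\in D$. We apply the Markov property at time $kT-2T_0$ and Proposition \ref{prop:block} with $f_\e=1$, $\beta=0$ and $t=T_0$. This gives
\[
\PP_x(kT-T_0<\sigma<kT)\le2T_0\mu_\e=o(T\mu_\e).
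\]
The Markov property at time $kT-T_0$ and Proposition \ref{prop:block} with $t=T$ give
\[
\EE_x\big[W_{[kT,(k+1)T)};\ \sigma>kT-T_0\big]=T\mu_\e(\bar f_\e+o(1))\,\PP_x(\sigma>kT-T_0).
\]
Combining the two estimates, we obtain
\begin{equation}\label{rec}
\EE_x\big[f_\e(X_\sigma)e^{-\beta\rho(X_\sigma)/\e};\ kT\le\sigma<(k+1)T\big]=T\mu_\e\big(\bar f_\e\,p_k+o(1)\big).
\end{equation}
For $f_\e=1$ and $\beta=0$ this reads $p_{k+1}=(1-T\mu_\e)p_k+o(T\mu_\e)$. Since $T\mu_\e\to0$, it follows that
\begin{equation}\label{pk}
p_k=p_1\,e^{-kT\mu_\e}+o(1).
\end{equation}

\textbf{Step 2.} For fixed $x\in D$, Lemma \ref{lem:return} gives $p_1\to1$. Summing \eqref{rec} over $1\le k\le s/(T\mu_\e)$ proves the second statement for $s<\infty$. Moreover, \eqref{pk} implies $\sup_{x\in D}\PP_x(\mu_\e\sigma>1)\le e^{-1}+o(1)$.

\textbf{Step 3.} By \eqref{mu}, both conclusions of Step 2 concern times smaller than $e^{(\bar V+1)/\e}$. So they also hold for the solution of \eqref{sde} with all its jumps. For this process the Markov property gives $\PP_x(\mu_\e\sigma>j)\le2^{-j}$ for all $j\in\mathbb N$ and small $\e$. This yields the case $s=\infty$ and the uniform integrability of all powers of $\mu_\e\sigma$. As $\mu_\e\sigma$ converges in law to $\mathrm{Exp}(1)$, the first statement follows.
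\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:ext}}
Let $Q$ be the positive definite solution of $QB+B^\top Q=-I$. Let $\chi_1\in C_c^\infty$ equal $1$ on $B_1(0)$, and put $b_1(x):=Bx+\chi_1(x/r)(b(x)-Bx)$. Then $\|Db_1-B\|_\infty=O(r)$. For small $r$ we thus have $B_r(0)\subset D$ and
\[
(b_1(x)-b_1(y))\cdot Q(x-y)\le-\tfrac14|x-y|^2,\qquad x,y\in\RR^d.
\]
Let $(\varphi_t)$ be the flow of a compactly supported $C^4$ field $\hat b$ which equals $b$ near $\bar D$. By Hypotheses A and D and compactness, $\varphi_s(\bar D)\subset B_r(0)$ for some $s>0$. Define
\[
\tilde b:=(D\varphi_s)^{-1}\,b_1\circ\varphi_s,\qquad\Phi:=Q^{1/2}\varphi_s .
\]
Both maps are linear outside a compact set. The identity $D\Phi\,\tilde b=Q^{1/2}b_1\circ\varphi_s$ gives \eqref{mono} for $\tilde b$. Since $D\varphi_s\,\hat b=\hat b\circ\varphi_s$, we have $\tilde b=\hat b$ on the open set $\varphi_s^{-1}(B_r(0))\supset\bar D$. \qed

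\subsection{Proof of Lemma \ref{lem:upper}}
The function $w:=-V(\cdot,F_\delta)$ is Lipschitz with compact support, and $w(y)-w(x)\le V(x,y)$. Testing with short segments gives $H(x,\nabla w)\le0$ almost everywhere.

Let $\eta'\in(0,1)$. Choose a smooth $\vartheta:\RR\to\RR$ which is constant near $w(0)$ and satisfies $0\le\vartheta'\le1$ and $|\vartheta(r)-r|\le\eta'$. Since $H(x,\cdot)$ is convex and $H(x,0)=0$, the function $w_1:=\vartheta\circ w$ also satisfies $H(x,\nabla w_1)\le0$ almost everywhere.

Let $w_2$ be a mollification of $w_1$. For small radii, $\nabla w_2$ vanishes outside a fixed compact set which does not contain $0$. By Jensen's inequality and the continuity of $H$, we have $\sup_xH(x,\nabla w_2)\to0$ as the radius tends to $0$. So by \eqref{Psi} and convexity, for a small radius the function $w_3:=(1-\eta')w_2+\eta'\Psi$ satisfies $H(x,\nabla w_3)\le0$ everywhere. Moreover $w_3\ge-2\eta'$ on $F_\delta$, and $w_3\le w+C\eta'$ on $E$.

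By \eqref{exp}, the process $e^{w_3(X_t)/\e-C't}$ is a supermartingale for some $C'=C'(\eta')$. Hence the probability in question is at most $\exp(2C'T+(w(x)+C\eta')/\e)$. Since $\e T\to0$ and $\eta'$ is arbitrary, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:return}}
Choose $\delta>0$ such that on $\{|\rho|\le3\delta\}$ the function $\rho$ is $C^2$ and $H(x,\theta\nabla\rho)\le-c$. Let $w:=\theta\,\vartheta\circ\rho$, where $\vartheta$ is smooth, $0\le\vartheta'\le1$, $\vartheta(r)=r$ for $|r|\le\delta$, and $\vartheta'(r)=0$ for $|r|\ge2\delta$. Then $H(x,\nabla w)\le0$ everywhere, and $w\ge0$ on $D^c$.

By \eqref{exp}, the process $e^{w(X_t)/\e-Ct}$ is a supermartingale. Hence $\PP_x(\sigma\le2T)\le e^{2CT-\theta\delta/\e}\le e^{-c/\e}$ if $\rho(x)\le-\delta$.

If $-\delta<\rho(x)<0$, then $e^{w(X_t)/\e}$ is itself a supermartingale until $X$ leaves $\{-\delta<\rho<0\}$. So $X$ leaves this set into $D^c$ with probability at most $e^{\theta\rho(x)/\e}$. Otherwise we apply the strong Markov property and the first case. For $\rho(x)\ge0$ there is nothing to prove. \qed

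\subsection{Proof of Lemma \ref{lem:couple}}
Let $J(x,z):=\Phi(x+\e G(x,z))-\Phi(x)$. By It\^o's formula,
\[
d\Phi(X_t)=(D\Phi\,b+\beta_\e)(X_t)\,dt+\int_{|z|\le r_\e}J(X_{t-},z)\,\tilde N^{1/\e}(dt,dz),
\]
where $\beta_\e:=D\Phi\,(b_\e-b)+\e^{-1}\int_{|z|\le r_\e}(J-\e D\Phi\,G)\,d\nu$. The derivatives of $\Phi$ of orders $1,2,3$ are bounded. Hence $\Lip J(\cdot,z)\le C\e|z|$ and $\Lip\beta_\e\le C\e$.

Put $\Delta_t:=\Phi(X^x_t)-\Phi(X^{x'}_t)$. Since $\Phi$ is bi-Lipschitz, an atom $z$ changes $\Delta$ by at most $C\e|z||\Delta|$. For $2\le k\le1/\e$, the second order Taylor remainder of $|\Delta|^k$ at such a jump is therefore at most $Ck^2\e^2|z|^2e^{C|z|}|\Delta|^k$. By \eqref{mono}, the drift of $|\Delta|^k$ is at most $(-ck+Ck^2\e)|\Delta|^k$.

Take $k=c_1/\e$ with $c_1>0$ small. Then $e^{ckt/2}|\Delta_t|^k$ is a supermartingale, and
\[
\PP\big(|X^x_s-X^{x'}_s|\ge\e^2\big)\le\big(C\e^{-2}e^{-cs/2}\big)^{c_1/\e}.
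\]
For $s\ge T_0$ the bracket tends to $0$ uniformly. \qed

\subsection{Proof of estimate \eqref{adj}}\label{sec:adj}
For $|z|\le r_\e$ the map $x\mapsto x+\e G(x,z)$ is a diffeomorphism which is uniformly $C^1$-close to the identity. Let $x=x(y,z)$ be its inverse and $j:=\det D_yx$. A change of variables and an integration by parts give
\begin{equation}\label{Lstar}
\lL^*m(y)=-\dv(b_\e m)(y)+\frac1\e\int_{|z|\le r_\e}\big(m(x)\,j-m(y)+\e\dv(Gm)(y)\big)\,\nu(dz).
\end{equation}
With $G$ and its derivatives evaluated at $(y,z)$, we have
\[
x=y-\e G+\e^2(D_yG)G+O(\e^3|z|^3),\qquad j=1-\e\dv G+O(\e^2|z|^2).
\]

Let $y\in E$. We have $|D^im|\le C\e^{-i}c_\e e^{-V/\e}$ for $i\le2$, and $V$ is locally Lipschitz. So by Taylor's formula the integrand in \eqref{Lstar} is at most $C|z|^2e^{C|z|}c_\e e^{-V(y)/\e}$ in absolute value. This proves \eqref{adj} on $E$.

Let $y\notin E$. Then $\chi$ is constant on a ball of fixed radius around $y$, and this ball contains all the points $x(y,z)$. If $\chi(y)=0$, then $\lL^*m(y)=0$. Otherwise put $p:=\nabla V(y)$. Expanding $V$, $\ln a$ and $\ln j$, and using $\e|z|\le1$, we obtain
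\begin{align*}
\frac{m(x)\,j}{m(y)}&=e^{p\cdot G}\Big(1-\e\big[p\cdot(D_yG)G+\tfrac12G\cdot D^2V\,G+G\cdot\nabla\ln a+\dv G\big]\Big)+O\big(\e^2|z|^2e^{C|z|}\big),\\
\frac{\e\dv(Gm)}m&=-p\cdot G+\e\,(\dv G+G\cdot\nabla\ln a),\\
-\frac{\dv(bm)}m&=\frac{b\cdot p}\e-\dv b-b\cdot\nabla\ln a .
\end{align*}
In the explicit terms we may replace $b_\e$ by $b$ and integrate over all $z$, at a cost of $O(\e)$. Now
\[
H_p=b+\int G\,(e^{p\cdot G}-1)\,d\nu,\qquad H_{pp}=\int GG^\top e^{p\cdot G}\,d\nu,
\]
\[
\sum_iH_{x_ip_i}=\dv b+\int\big((e^{p\cdot G}-1)\dv G+e^{p\cdot G}\,p\cdot(D_yG)G\big)\,d\nu .
\]
Collecting terms, we find
\[
\frac{\lL^*m(y)}{m(y)}=\frac1\e H(y,\nabla V(y))-\big(v\cdot\nabla\ln a+q\big)(y)+O(\e).
\]
The first two terms vanish by Theorem \ref{thm:V}. \qed

\begin{thebibliography}{99}\small
\bibitem{BS} A. Baule, P. Sollich. Exponential increase of transition rates in metastable systems driven by non-Gaussian noise. \emph{Sci. Rep.} 13 (2023).
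\bibitem{BR} F. Bouchet, J. Reygner. Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes. \emph{Ann. Henri Poincar\'e} 17 (2016).
\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein. Metastability in reversible diffusion processes I. \emph{J. Eur. Math. Soc.} 6 (2004).
\bibitem{BDM} A. Budhiraja, P. Dupuis, V. Maroulas. Variational representations for continuous time processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011).
\bibitem{CF} P. Cannarsa, H. Frankowska. From pointwise to local regularity for solutions of Hamilton--Jacobi equations. \emph{Calc. Var. Partial Differential Equations} 49 (2014).
\bibitem{CFS} P. Cannarsa, H. Frankowska, T. Scarinci. Second-order sensitivity relations and regularity of the value function for Mayer's problem in optimal control. arXiv:1408.5354.
\bibitem{CG} P. Catuogno, A. de Oliveira Gomes. Large deviations for L\'evy diffusions in the small noise regime. arXiv:2207.07081.
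\bibitem{Day83} M. V. Day. On the exponential exit law in the small parameter exit problem. \emph{Stochastics} 8 (1983), 297--323.
\bibitem{Day84} M. V. Day. On the asymptotic relation between equilibrium density and exit measure in the exit problem. \emph{Stochastics} 12 (1984), 303--330.
\bibitem{DD} M. V. Day, T. A. Darden. Some regularity results on the Ventcel--Freidlin quasi-potential function. \emph{Appl. Math. Optim.} 13 (1985).
\bibitem{DEH} K. D\c{e}bicki, S. Engelke, E. Hashorva. Generalized Pickands constants and stationary max-stable processes. \emph{Extremes} 20 (2017).
\bibitem{Fa} A. Fathi. \emph{Weak KAM Theorem in Lagrangian Dynamics}. Lecture notes, 2008.
\bibitem{FW} M. I. Freidlin, A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. 3rd ed., Springer, 2012.
\bibitem{IPW} P. Imkeller, I. Pavlyukevich, T. Wetzel. First exit times for L\'evy-driven diffusions with exponentially light jumps. \emph{Ann. Probab.} 37 (2009).
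\bibitem{KMST} C. Knessl, B. J. Matkowsky, Z. Schuss, C. Tier. An asymptotic theory of large deviations for Markov jump processes. \emph{SIAM J. Appl. Math.} 45 (1985).
\bibitem{Ku} H. Kunita. \emph{Stochastic Flows and Jump-Diffusions}. Springer, 2019.
\bibitem{LMN} D. Le Peutrec, L. Michel, B. Nectoux. Exit time and principal eigenvalue of non-reversible elliptic diffusions. arXiv:2303.06971.
\bibitem{MS} B. J. Matkowsky, Z. Schuss. The exit problem for randomly perturbed dynamical systems. \emph{SIAM J. Appl. Math.} 33 (1977).
\bibitem{GH} A. de Oliveira Gomes, M. A. H\"ogele. The Kramers problem for SDEs driven by small, accelerated L\'evy noise with exponentially light jumps. arXiv:1904.02125.
\bibitem{PS} J. Pan, T. Schorlepp. Computing rare events in L\'evy-driven systems via optimal control. arXiv:2611.19481.
\bibitem{Pi} J. Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 145 (1969).
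\bibitem{Sa} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Si} D. Siegmund. \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer, 1985.
\end{thebibliography}

\end{document}
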